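# The Sharp Constants for Consistently Quick Times and Consistently Thick Points of Brownian Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest value, over all times $t$, of $\liminf_{h\downarrow0}h^{-1/2}\max_{u\le h}|B(t+u)-B(t)|$. It is the inverse square root of the mode of the exit time from the unit ball, which gives $1.73217\ldots$ in dimension one. For the one-sided maximum the constant is $\sqrt3$. We also find the Hausdorff dimension of each level set. The proof rests on the integro-differential equation which Schachermayer and Stebegg introduced for the Burkholder–Davis–Gundy inequality. The same scheme answers a question of Dembo, Peres, Rosen and Zeitouni on consistently thick points, in terms of the decay rate of an explicit two-dimensional diffusion.

## 1. Introduction

Let $B$ be a standard Brownian motion in $\mathbb R^d$ and put
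$$B^*(t,h)=\max_{0\le u\le h}|B(t+u)-B(t)|.$$
The extreme local behaviour of $B^*$ can be measured in four ways, by taking a supremum or infimum over $t$ of an upper or lower limit in $h$. Three of the answers are classical.

**Theorem 1.1** ([3], [4], [7], [10], [13]). *For $d=1$, almost surely,*
$$\sup_t\limsup_{h\downarrow0}\frac{B^*(t,h)}{\sqrt{h\log(1/h)}}=\sqrt2,\qquad
\inf_t\liminf_{h\downarrow0}\frac{B^*(t,h)}{\sqrt{h/\log(1/h)}}=\frac{\pi}{\sqrt8},\qquad
\inf_t\limsup_{h\downarrow0}\frac{B^*(t,h)}{\sqrt h}=1 .$$

The fourth concerns
$$\ell(t)=\liminf_{h\downarrow0}\frac{B^*(t,h)}{\sqrt h}.$$
By Chung's law, $\ell$ vanishes a.s. at each fixed time. We call $t$ *consistently quick* if $\ell(t)>0$. Davis [4] proved that $\sup_t\liminf_h (B(t+h)-B(t))/\sqrt h=1$, so $\sup_t\ell(t)\ge1$. We know of no better bound in the literature.

Let $f$ be the density of the exit time from the unit ball and $\Phi$ its Laplace transform. For $\theta>0$, let $m_\theta$ be the fractional derivative of $f$ of order $\theta$, that is, the function with Laplace transform $\lambda^\theta\Phi(\lambda)$. Denote its first positive zero by $z_\theta$, and put $c(\theta)=z_\theta^{-1/2}$ and $c(0)=0$.

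**Theorem 1.2.** *The function $c$ is continuous and strictly increasing, and $z_1$ is the mode of $f$. Each of the following holds almost surely.*

1. *$\max_{t\in[0,1]}\ell(t)=c(1)$. For $d=1$ this is $1.73217\ldots$*
2. *For given $0<\theta\le1$, the sets $\{t\in[0,1]:\ell(t)\ge c(\theta)\}$ and $\{t\in[0,1]:\ell(t)=c(\theta)\}$ are nonempty and have Hausdorff dimension $1-\theta$.*
3. *For a given nonempty compact $E\subset[0,1]$, $\sup_{t\in E}\ell(t)=c(\dim E)$.*

*For $d=1$, statements 1–3 also hold with $B^*(t,h)$ replaced by $\max_{u\le h}(B(t+u)-B(t))$. In that case $c(\theta)$ is the largest zero of the parabolic cylinder function $D_{2\theta+1}$, and the constant in 1 is $\sqrt3$.*

There is a spatial question of the same kind. Let $d\ge3$, let $\mu$ be the occupation measure of the whole path, and put
$$\underline\mu(x)=\liminf_{r\downarrow0}r^{-2}\mu\{y:|y-x|\le r\}.$$
Dembo, Peres, Rosen and Zeitouni [6] studied the *consistently thick* points, where $\underline\mu(x)\ge a>0$. They bounded the dimension of this set from above, proved
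$$\frac1d\le\sup_x\underline\mu(x)\le\frac{2}{d-2\sqrt{d-1}},$$
and left the exact dimension and the exact constant open. To the best of our knowledge they have remained so.

Let $U$ be the stationary solution in $\mathbb R^4$ of $dU=-\frac{d-2}{2}U\,du+d\beta$, where $\beta$ is a Brownian motion. Put
$$X_u=|U_u|^2,\qquad Y_u=\int_{-\infty}^ue^{-2(u-v)}X_v\,dv .$$
The pair $(X,Y)$ is a diffusion with generator $2x\partial_x^2+(4-(d-2)x)\partial_x+(x-2y)\partial_y$. Its decay rate when killed below $y=a$ is
$$\vartheta(a)=-\lim_{u\to\infty}\frac1u\log\mathbb P[Y\ge a\text{ on }[0,u]].\tag{1.1}$$

**Theorem 1.3.** *The limit (1.1) exists, and $\vartheta$ is an increasing homeomorphism of $(0,\infty)$. Let $a_*$ be the solution of $\vartheta(a_*)=2$.*

1. *Almost surely $\max_x\underline\mu(x)=a_*$.*
2. *For given $0<a\le a_*$, almost surely $\{\underline\mu\ge a\}$ and $\{\underline\mu=a\}$ are nonempty and have Hausdorff dimension $2-\vartheta(a)$.*
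3. *We have $a_*\ge2/(d-2)$, and $a_*\le2/(d-4)$ if $d\ge5$. In particular $a_*=2/d+O(d^{-2})$.*

We do not have a closed form for $\vartheta$ as we do for $c$.

Our starting point is an idea of Schachermayer and Stebegg [16]. They observe Brownian motion only when $|B|$ is at its running maximum. Scaling then leaves a single variable, which is governed by an integro-differential equation. Subject to numerical evidence, they read off from this equation when a certain passage time has a finite moment of order $\frac12$. We solve the adjoint equation for every order $\theta$ and show that the resulting threshold also decides which exceptional times exist. The step from an exponent to a dimension is modelled on Perkins' work on slow points [14].

Sections 2 and 3 treat the equation and the exponent. Section 4 contains two lemmas on random sets, which we apply to quick times in Section 5 and to thick points in Section 6. The regularity of $\vartheta$ is proved in the appendix. The letter $K$ denotes constants which may change from line to line.

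## 2. The Integro-Differential Equation

To cover both cases of Theorem 1.2, let $\varphi(x)=|x|$ on $\mathbb R^d$ or $\varphi(x)=x$ on $\mathbb R$. Put
$$T_t(r)=\inf\{h\ge0:\varphi(B(t+h)-B(t))\ge r\},\qquad T=T_0 .$$
Then
$$\ell(t)^{-2}=\limsup_{r\downarrow0}T_t(r)/r^2.\tag{2.1}$$

Let $\Phi$ be the Laplace transform of $T(1)$. In the first case $\Phi(\lambda)=\prod_n(1+\lambda/\lambda_n)^{-1}$, where the $\sqrt{2\lambda_n}$ are the positive zeros of the Bessel function $J_{d/2-1}$ [2]. In the second case $\Phi(\lambda)=e^{-\sqrt{2\lambda}}$. Thus
$$\Phi(\lambda)=\exp\Big(-\int_0^\infty(1-e^{-\lambda s})\,G(s)\,\frac{ds}s\Big),\tag{2.2}$$
with $G(s)=\sum_ne^{-\lambda_ns}$ or $G(s)=(2\pi s)^{-1/2}$, respectively. The function $G$ is integrable at $0$ and decreases from $\infty$ to $0$. Put $g=-G'>0$. For $\varphi(x)=|x|$ on $\mathbb R$, the kernel of [16] is $2g$.

The process $\tau(v)=T(\sqrt v)$ has independent increments, and $\tau(v)$ has the law of $vT(1)$. By (2.2) it is the sum of its jumps, which form a Poisson process of intensity
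$$v^{-2}g(s/v)\,dv\,ds.\tag{2.3}$$

On the right half-plane $\Phi$ decays faster than any power. Hence $\lambda^{\theta-1}\Phi(\lambda)$ is the Laplace transform of a smooth function $M_\theta$ on $\mathbb R$ which vanishes on $(-\infty,0]$. Its derivative $m_\theta$ is jointly continuous in $\theta$ and the argument. We drop the index when $\theta$ is fixed. Laplace transforms were used for passage problems of Ornstein–Uhlenbeck type processes in [8].

**Lemma 2.1.** *For all real $z$,*
$$zM'(z)+\theta M(z)=\int_0^\infty[M(z)-M(z-s)]\,g(s)\,ds.\tag{2.4}$$
*Equivalently, for $z>0$,*
$$z\,m(z)=\int_0^zm(z-s)\,(G(s)-\theta)\,ds.\tag{2.5}$$

*Proof.* By (2.2), $-\lambda\Phi'/\Phi=\int_0^\infty(1-e^{-\lambda s})g(s)\,ds$. Both sides of (2.4) therefore have Laplace transform $-\lambda^\theta\Phi'(\lambda)$. Fubini's theorem turns (2.4) into (2.5). ∎

**Lemma 2.2.** *The function $m_\theta$ has a first positive zero $z_\theta$. It is positive on $(0,z_\theta)$, and $m_\theta'(z_\theta)<0$. The map $\theta\mapsto z_\theta$ is continuous and strictly decreasing, and it tends to $\infty$ as $\theta\downarrow0$.*

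*Proof.* Define $s_\theta$ by $G(s_\theta)=\theta$. Comparing logarithmic derivatives gives, with some $K>0$,
$$\lambda^\theta\Phi(\lambda)=K\exp\Big(-\int_0^{s_\theta}(1-e^{-\lambda s})(G-\theta)\frac{ds}s\Big)\exp\Big(\int_{s_\theta}^\infty e^{-\lambda s}(G-\theta)\frac{ds}s\Big).$$
The first exponential is the transform of a driftless infinitely divisible law on $[0,\infty)$. Such a law charges every neighbourhood of $0$. The second is the transform of $\delta_0$ plus a signed measure on $[s_\theta,\infty)$. So $m\ge0$ on $[0,s_\theta]$, and $m$ is not identically zero near $0$. Now (2.5) gives $m>0$ on $(0,s_\theta]$.

If $m$ were nonnegative everywhere, its transform would be decreasing in $\lambda$. But the transform tends to $0$ as $\lambda\downarrow0$. Hence $z_\theta$ exists, and $z_\theta>s_\theta\to\infty$ as $\theta\downarrow0$.

Differentiating (2.4) at $z_\theta$ gives
$$z_\theta\, m'(z_\theta)=-\int_0^{z_\theta}m(z_\theta-s)g(s)\,ds<0 .$$

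For $0<\varepsilon<\theta$ we have
$$m_{\theta-\varepsilon}(z)=\frac1{\Gamma(\varepsilon)}\int_0^z(z-s)^{\varepsilon-1}m_\theta(s)\,ds .$$
This is positive on $(0,z_\theta]$, so $z_{\theta-\varepsilon}>z_\theta$.

Finally, fix a small $\varepsilon>0$ and let $\theta'$ be close to $\theta$. Then $m_{\theta'}>0$ on $(0,s_{\theta+1}]$. By joint continuity it is also positive on $[s_{\theta+1},z_\theta-\varepsilon]$ and negative at $z_\theta+\varepsilon$. This proves continuity. ∎

For $\theta=1$ the function $M$ is the density of $T(1)$, and $z_1$ is a strict local maximum of it. The law (2.2) is self-decomposable, hence unimodal by Yamazato's theorem [18]. So $z_1$ is the mode.

## 3. Identifying the Exponent

Fix $\theta>0$ and $N\ge1$. For $1\le v\le N$ let
$$H(v)=\inf_{v\le w\le N}\big[z_\theta w-(\tau(w)-\tau(v))\big].$$
This is the largest time at which the path could reach level $\sqrt v$ and still meet all the later deadlines $z_\theta w$. Passing to $H$ is an instance of Siegmund duality [17].

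**Lemma 3.1.** $\mathbb E[M(H(1))]=N^{-\theta}M(z_\theta)$.

*Proof.* Let $v$ run downwards from $N$. Write $H=\tau+J$, where $J(v)=\inf_{v\le w\le N}(z_\theta w-\tau(w))$. Since $\tau$ is nondecreasing, $J$ is Lipschitz, and $J'=0$ almost everywhere outside $\{H(v)=z_\theta v\}$. Thus $H$ has bounded variation and satisfies $H(v)\le z_\theta v$. It jumps down by the jumps of $\tau$, and it is adapted to the filtration generated by the jumps in $[v,N]$.

Apply the change of variables formula to $v^{-\theta}M(H(v)/v)$. The term in $dJ$ vanishes because $M'(z_\theta)=0$. Compensating the jumps by (2.3) leaves the drift
$$v^{-\theta-1}\Big(\theta M(z)+zM'(z)+\int_0^\infty[M(z-s)-M(z)]g(s)\,ds\Big),\qquad z=H(v)/v .$$
This is zero by (2.4). The function $M$ is bounded and Lipschitz on $(-\infty,z_\theta]$, and $\int(s\wedge1)g(s)\,ds<\infty$, so the process is a martingale. Compare its expectations at $v=N$, where $H=z_\theta N$, and at $v=1$. ∎

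**Proposition 3.2.** *Let $P_b(R)=\mathbb P[T(r)-T(1)\le br^2\text{ for }1\le r\le R]$. For all $R\ge1$,*
$$P_{z_\theta}(R)\ge R^{-2\theta},\qquad P_b(R)\le\frac{M(z_\theta)}{M(z_\theta-b)}R^{-2\theta}\quad\text{if }0<b<z_\theta .$$

*Proof.* Take $N=R^2$. The first event is $\{H(1)\ge0\}$, and the second implies $H(1)\ge z_\theta-b$. Since $M$ vanishes on $(-\infty,0]$ and increases on $[0,z_\theta]$, both bounds follow from Lemma 3.1. ∎

## 4. From Exponents to Random Sets

We use the first and second moment methods. For Frostman's lemma and the energy method, see [12].

**Lemma 4.1.** *Let $F$ be a random subset of $[0,1]$. Suppose that, for each $\theta'<\theta$, we have $\mathbb P[F\cap I\ne\emptyset]\le K_{\theta'}|I|^{\theta'}$ for all intervals $I$. Let $E\subset[0,1]$ be fixed. Then almost surely $F\cap E$ is empty if $\dim E<\theta$, and $\dim(F\cap E)\le\dim E-\theta$ otherwise.*

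*Proof.* For $\gamma>\dim E$, cover $E$ by intervals $I_i$ with $\sum|I_i|^\gamma$ arbitrarily small. Then
$$\mathbb E\sum_i|I_i|^{\gamma-\theta'}\mathbf 1_{\{F\cap I_i\neq\emptyset\}}\le K\sum_i|I_i|^\gamma .$$
If $\dim E<\theta$, take $\gamma=\theta'$. Otherwise apply Fatou's lemma along a sequence of covers. ∎

From now on $B$ is extended to a two-sided Brownian motion. A *test of length* $L\ge4$ is a uniformly closed set of pairs $(w^+,w^-)$ of continuous paths on $[0,L-1]$. Its probability is computed for two independent Brownian motions.

Let $\mathcal T_j$, $j\ge1$, be tests of lengths $L_j$. A *schedule* is a nondecreasing sequence $j(k)\to\infty$. It determines scales $h_0=1$ and $h_{k+1}=h_k/L_{j(k)}$. A time $t$ *passes step* $k$ if the pair
$$w^\pm(s)=h_{k+1}^{-1/2}\big[B(t\pm h_{k+1}(1+s))-B(t\pm h_{k+1})\big]$$
lies in $\mathcal T_{j(k)}$. It is *good* if it passes every step. Step $k$ involves only increments at distances between $h_{k+1}$ and $h_k$ from $t$.

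**Lemma 4.2.** *Let $0<\theta\le\gamma\le1$. Suppose $\mathcal T_j$ has probability at least $L_j^{-\theta_j}$, where $\theta_j<\theta$. Let $\sigma$ be a probability measure on a compact set $E$ of diameter at most $1$, with $\sigma(I)\le K|I|^\gamma$ for all intervals $I$. Then there is a schedule such that, with positive probability, the good times in $E$ carry a nonzero finite measure of finite $(\gamma-\theta)$-energy.*

*Proof.* Let $p_k$ be the probability of step $k$. Put $\Pi_n=p_0\cdots p_{n-1}$, with $\Pi_n=1$ for $n\le0$. Let $\sigma_n$ be $\Pi_n^{-1}\sigma$ restricted to the times which pass steps $0,\dots,n-1$. Its expected mass is $1$.

Suppose $h_{i+1}<|s-t|\le h_i$. The steps $k\le i-2$ for $t$, the steps $k\ge i+2$ for $t$, and the steps $k\ge i+2$ for $s$ involve disjoint time intervals. So, for every $n$, the probability that both times pass the first $n$ steps is at most $\Pi_n^2\,\Pi_{i-1}/\Pi_{i+2}^2$.

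Put $\Lambda_i=\max_{k\le i+1}L_{j(k)}$. The expected $(\gamma-\theta)$-energy of $\sigma_n$ is then at most
$$K\sum_ih_i^\gamma\,h_{i+1}^{\theta-\gamma}\,\frac{\Pi_{i-1}}{\Pi_{i+2}^2}\le K\sum_i\Lambda_i^6\prod_{k<i}L_{j(k)}^{\theta_{j(k)}-\theta}.$$
Let the schedule run through $1,2,3,\dots$, staying at each value for a while. As long as it stays at $j$, the product decreases geometrically. By prolonging the stay at $j-1$, we can make the terms with $j(i)=j\ge2$ sum to at most $2^{-j}$. The expected energies are then bounded, and so are the second moments of the masses.

By the Paley–Zygmund and Markov inequalities, there is an event of positive probability on which infinitely many $\sigma_n$ have mass at least $\frac12$ and energy at most $K$. A weak limit point of these measures is nonzero and has finite energy. It is carried by the good times, because the times in $E$ which pass the first $n$ steps form a decreasing sequence of compact sets. ∎

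## 5. Consistently Quick Times

**Lemma 5.1.** *Let $\theta>0$ and $E\subset[0,1]$. Almost surely $\{t\in E:\ell(t)>c(\theta)\}$ is empty if $\dim E<\theta$, and has dimension at most $\dim E-\theta$ otherwise.*

*Proof.* By (2.1), it suffices to treat
$$F=\{t:T_t(r)\le br^2\text{ for all }r\le r_0\},$$
where $b<z_\theta$ and $r_0>0$ are fixed. Choose $b'\in(b,z_\theta)$ and a small $\varepsilon>0$. Let $I=[s-h,s]$ with $h$ small, and let $\omega$ be the oscillation of $B$ on $I$. The probability of $\omega>h^{1/2-\varepsilon}$ decays faster than any power of $h$.

Suppose $\omega\le h^{1/2-\varepsilon}$ and $t\in F\cap I$. The path started at $t$ reaches level $r+\omega$ only after time $s$. Hence
$$T_s(r)\le b(r+\omega)^2\le b'r^2\qquad\text{for }h^{1/2-2\varepsilon}\le r\le r_0/2 .$$
By scaling and Proposition 3.2, this has probability at most $Kh^{\theta(1-4\varepsilon)}$. Apply Lemma 4.1. ∎

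**Lemma 5.2.** *For $0<\theta\le1$ there are tests as in Lemma 4.2 such that, for any schedule, every good time satisfies $\ell(t)\ge c(\theta)$.*

*Proof.* Fix $b>z_\theta$ and $\rho\ge3$ with $2b\rho^2\ge1$. The test of length $L$ requires that

- $|w^+(L-1)|\le\sqrt L$, and
- for each $r\in[\rho,\rho\sqrt L]$, the path $\varphi(w^+)$ reaches $r$ by time $\min(br^2,L-1)$.

This is a closed condition.

To estimate its probability, choose $\theta'<\theta$ with $z_{\theta'}<b$. Put $\varepsilon=(b-z_{\theta'})/2$ and $R=\sqrt{L/(2b)}$. For large $L$, consider the three independent events
$$T(\rho)\le\varepsilon\rho^2,\qquad T(r)-T(\rho)\le z_{\theta'}r^2\ \ (\rho\le r\le R),\qquad T(\rho\sqrt L)-T(R)\le\varepsilon R^2 .$$
The first and third have positive probabilities which do not depend on $L$. The second has probability at least $(\rho/R)^{2\theta'}$ by Proposition 3.2. Together they imply the second requirement, and also $T(\rho\sqrt L)\le L/2$.

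By the strong Markov property and scaling, the first requirement then holds with conditional probability bounded below. So the test has probability at least $K^{-1}L^{-\theta'}$. For large $L$ this exceeds $L^{-(\theta+\theta')/2}$.

Choose such tests with $b_j\downarrow z_\theta$ and $\rho_j\uparrow\infty$, and let $t$ be good. Summing the first requirement over the steps gives $|B(t+h_k)-B(t)|\le2\sqrt{h_k}$ for every $k$. With $j=j(k)$, the second requirement gives
$$T_t\big((r-2)\sqrt{h_{k+1}}\big)\le(1+b_jr^2)\,h_{k+1},\qquad\rho_j\le r\le\rho_j\sqrt{L_j}.$$
As $k$ varies, the radii on the left cover an interval $(0,r_0)$. Hence $\limsup_{r\downarrow0}T_t(r)/r^2\le z_\theta$. ∎

*Proof of Theorem 1.2.* The assertions about $c$ were proved in Section 2. Together with the continuity of $c$, Lemma 5.1 gives all the upper bounds.

For the lower bounds, note that adding a Lipschitz function to $B$ does not change $\ell$. By the Lévy–Ciesielski expansion and Kolmogorov's zero-one law, the events below therefore have probability $0$ or $1$.

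If $0<\theta<\dim E$, Frostman's lemma provides a measure $\sigma$ on $E$ with $\gamma=\theta$. Lemmas 4.2 and 5.2 then give a time $t\in E$ with $\ell(t)\ge c(\theta)$. This proves 3.

With Lebesgue measure and $\gamma=1$, the same lemmas show that $\{\ell\ge c(\theta)\}$ carries a nonzero measure of finite $(1-\theta)$-energy. By Lemma 5.1, the set $\{\ell>c(\theta)\}$ is empty if $\theta=1$. If $\theta<1$, it is a countable union of sets of dimension less than $1-\theta$. In both cases the measure is carried by $\{\ell=c(\theta)\}$. This proves 1 and 2.

It remains to compute the constants. For $n>0$, the classical inverse Laplace transform of $\lambda^\theta e^{-n\sqrt{2\lambda}}$ is
$$z^{-\theta-1}e^{-n^2/(4z)}D_{2\theta+1}(n/\sqrt z),$$
up to a positive factor depending only on $\theta$. Taking $n=1$ gives the one-sided statement, and $D_3(c)=(c^3-3c)e^{-c^2/4}$ gives $\sqrt3$.

For $\varphi(x)=|x|$ on $\mathbb R$, expand $\Phi(\lambda)=1/\cosh\sqrt{2\lambda}$ in exponentials. This shows that $c(\theta)$ is the largest root of
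$$\sum_{k\ge0}(-1)^ke^{-(2k+1)^2c^2/4}D_{2\theta+1}\big((2k+1)c\big)=0.\tag{5.1}$$
For $\theta=1$ and $y=c^2$ the equation reads
$$y-3=3(9y-3)e^{-4y}-5(25y-3)e^{-12y}+\cdots.$$
Thus $y=3.000441\ldots$ and $c(1)=1.73217\ldots$ ∎

**Remark 5.3.** Ben-Naim and Krapivsky [1] obtained the exponent for the one-sided maximum, in terms of $D_{2\theta+1}$, from a diffusion equation in their study of random walk records. For $\theta=\frac12$, equation (5.1) gives $z_{1/2}=0.9033\ldots$, while the simulations in [16] gave $0.9036$ for the corresponding threshold.

**Remark 5.4.** We do not decide whether some time satisfies $B^*(t,h)\ge c(1)\sqrt h$ for *all* small $h$. The analogous question for slow points is treated in [5].

## 6. Consistently Thick Points

Let $d\ge3$. Denote by $A_S(r)$ the Lebesgue measure of $\{|t|\le S:|B(t)|\le r\}$, and put $A=A_\infty$.

We use the Ray–Knight theorem for Bessel processes [11]. It states that the total occupation density of $(|B(t)|)_{t\ge0}$ has, as a process in $r$, the law of $r^{3-d}Z(r^{d-2})/(d-2)$, where $Z$ is a squared Bessel process of dimension $2$ started at $0$. Adding the two halves of the path, we find that $(A(e^u))_u$ has the law of $(e^{2u}Y_u)_u$. Hence
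$$\pi_a(u):=\mathbb P[Y\ge a\text{ on }[0,u]]=\mathbb P[A(r)\ge ar^2\text{ for }1\le r\le e^u].$$
By transience, $\pi_a(u)$ is the increasing limit of the same probability with $A_S$ in place of $A$.

**Lemma 6.1.** *Events which are closed and decreasing in the radial path $(|B(t)|)_{|t|\le S}$ are positively correlated. The limit (1.1) exists and is finite, and $\pi_a(u)\le e^{-\vartheta(a)u}$.*

*Proof.* The Bessel transition kernels are stochastically monotone. So the values of $|B|$ at finitely many times can be realised as nondecreasing functions of independent variables, and Harris' inequality applies to them. Polygonal approximation extends it to bounded continuous monotone functionals. The indicator of a closed decreasing event is a limit of such functionals, namely of $(1-n\operatorname{dist})^+$.

The events $\{A_S(r)\ge ar^2\text{ for }r_1\le r\le r_2\}$ are closed and decreasing. Letting $S\to\infty$ and scaling, we get $\pi_a(u+v)\ge\pi_a(u)\pi_a(v)>0$. Fekete's lemma finishes the proof. ∎

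Lemma A.1 below shows that $\vartheta$ is an increasing homeomorphism of $(0,\infty)$.

**Lemma 6.2.** *Almost surely $\{t\ge0:\underline\mu(B(t))>a\}$ is empty if $\vartheta(a)>2$, and has dimension at most $1-\vartheta(a)/2$ otherwise.*

*Proof.* Fix $b>a$ and $r_0>0$. Let $F$ consist of the times $t$ in a given unit interval such that the ball of radius $r$ about $B(t)$ has $\mu$-measure at least $br^2$ for all $r\le r_0$. Take $I$, $s$ and $\omega$ as in the proof of Lemma 5.1.

If $F$ meets $I$ and $\omega\le h^{1/2-\varepsilon}$, then the ball of radius $r$ about $B(s)$ has measure at least $b(r-\omega)^2\ge ar^2$ for $h^{1/2-2\varepsilon}\le r\le r_0$. These measures are dominated by the occupation times of the two-sided path. By Lemma 6.1 the probability is at most $Kh^{(1/2-2\varepsilon)\vartheta(a)}$. Apply Lemma 4.1. ∎

**Lemma 6.3.** *Let $\theta=\vartheta(a)/2\le1$. There are tests as in Lemma 4.2 with the following property. For any schedule and any good $t\in[1,2]$, the occupation measure of $B$ on $[0,3]$ has lower density at least $a$ at $B(t)$.*

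*Proof.* Fix $b<a$ and $q\in(\vartheta(b),2\theta)$. Choose $R>1$ and $S<\infty$ such that
$$\mathbb P[A_S(r)\ge br^2\text{ for }1\le r\le R]\ge R^{-q}.$$
Put $r_1=a^{-1/2}$ and $L=1+r_1^2SR^{2n}$. Fix $0<\delta\le r_1(1+r_1^2S)^{-1/2}$, so that $\delta\sqrt L\le r_1R^n$ for all $n$. The test of length $L$ requires that

- $\max|w^\pm|\le\delta\sqrt L$, and
- for $r_1\le r\le r_1\sqrt L$, the paths $w^+$ and $w^-$ together spend time at least $br^2$ in the closed ball of radius $r$.

This is a closed condition.

For $r\ge r_1R^n$ the second requirement follows from the first, since the time spent is then $2(L-1)\ge ar^2$. For $r_1\le r\le r_1R^n$ it follows from $n$ rescaled copies of the displayed event. The first requirement has probability bounded below uniformly in $n$. By Lemma 6.1 the test has probability at least $K^{-1}R^{-qn}$. For large $n$ this exceeds $L^{-\theta'}$, where $\theta'$ is any fixed number in $(q/2,\theta)$.

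Choose such tests with $b_j\uparrow a$ and $\delta_j\downarrow0$. Let $t$ be good and put $j=j(k)$. Summing the first requirement gives
$$|B(t\pm h_{k+1})-B(t)|\le2\delta_j\sqrt{h_{k+1}} .$$
So, for $r_1\sqrt{h_{k+1}}\le r\le r_1\sqrt{h_k}$, the path spends time at least $b_jr^2$ within distance $(1+2\delta_j/r_1)r$ of $B(t)$. Let $k\to\infty$. ∎

*Proof of Theorem 1.3.* Let $a\le a_*$ and $\theta=\vartheta(a)/2$. Apply Lemmas 4.2 and 6.3 with Lebesgue measure on $[1,2]$, and repeat independently on the intervals $[3i,3i+3]$. Almost surely $\{t:\underline\mu(B(t))\ge a\}$ then carries a nonzero measure of finite $(1-\theta)$-energy.

By Lemma 6.2 and the properties of $\vartheta$, this set has dimension at most $1-\theta$. For the same reason, its subset where $\underline\mu(B(t))>a$ is empty if $a=a_*$, and is a countable union of sets of smaller dimension if $a<a_*$.

The range of $B$ is closed by transience, so every point with $\underline\mu>0$ lies on the path. Kaufman's theorem [12] states that almost surely $\dim B(F)=2\dim F$ for all sets of times $F$ simultaneously. This gives 1 and 2.

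For 3, Itô's formula shows that
$$N_u=e^{2u}\big(X_u+(d-4)Y_u-2\big)$$
is a martingale. Let $\zeta=\inf\{u\ge0:Y_u<a\}$. On $\{Y_0\ge a,\ \zeta<\infty\}$ we have $Y_\zeta=a$. Since $Y'=X-2Y$, we also have $X_\zeta\le2a$ there.

Take $a=2/(d-2)$. Then $N_\zeta\le0$ on this event. The event $\mathcal E=\{Y_0>a,\ N_0>0\}$ has positive probability. Optional stopping and Hölder's inequality give, for every $p>1$,
$$0<\mathbb E[N_0;\mathcal E]\le\mathbb E[|N_u|;\zeta\ge u]\le K_p\,e^{2u}\pi_a(u)^{1/p}.$$
Hence $\vartheta(a)\le2$, that is, $a_*\ge2/(d-2)$.

Now let $d\ge5$ and $a>2/(d-4)$. On $\{Y_0\ge a\}$ we have $N_u\ge e^{2u}((d-4)a-2)>0$ for $u\le\zeta$. Optional stopping gives $\pi_a(u)\le Ke^{-2u}$. Hence $\vartheta(a)\ge2$, and so $a_*\le2/(d-4)$. ∎

## Appendix A. Regularity of the Decay Rate

**Lemma A.1.** *The function $\vartheta$ is continuous and strictly increasing, with $\vartheta(0+)=0$ and $\vartheta(\infty)=\infty$.*

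*Proof.* Clearly $\vartheta$ is nondecreasing.

*The limits.* Since $Y>0$, we have $\vartheta(a)\le-\log\pi_a(1)\to0$ as $a\downarrow0$.

For $b\ge1$ and $n\ge1$ put $Q=\sum_{i=0}^n(X_{ib}+Y_{ib})$. Then $Q=\int|U|^2d\mathfrak m$ for a measure $\mathfrak m$ of total mass $\frac32(n+1)$ which gives mass at most $4$ to each unit interval. The covariance of $U$ decays exponentially. By Schur's test, its covariance operator on $L^2(\mathfrak m)$ has norm at most $K$, and its trace is at most $Kn$. So there are $\lambda,K>0$, independent of $b$ and $n$, such that
$$\mathbb E\,e^{\lambda Q}\le e^{Kn}.\tag{A.1}$$
Taking $b=1$ gives $\vartheta(a)\ge\lambda a-K$, so $\vartheta(\infty)=\infty$.

*Strict monotonicity.* We use an argument in the spirit of Kesten's pattern theorem [9]. Let $a<a'$ and let $b$ be large. Put
$$k=e^b,\qquad\mathcal K=[0,k]\times[a',k],\qquad\xi_u=(X_u,Y_u).$$
Call a trajectory on $[0,b]$ a *dip* if $Y$ stays above $a$, falls below $a'$ at some time, and $X_b,Y_b>k$.

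A dip is possible from each point of $\mathcal K$. Indeed, bring $U$ close to $0$ and let $Y$ decay, which takes time about $\frac12\log(k/a')<b$, and then make $|U|$ large. Being a dip is an open condition. By the support theorem for $U$ and compactness, its probability is at least some $\eta>0$ from every point of $\mathcal K$.

By the comparison theorem for $X$, the function
$$\psi_n(\xi)=\mathbb P_\xi[Y\ge a\text{ on }[0,nb]]$$
is nondecreasing in both coordinates. For $\xi\in\mathcal K$, the dips therefore contribute at least $\eta\sup_{\mathcal K}\psi_n$ to $\psi_{n+1}(\xi)$. They are disjoint from the event that $Y\ge a'$ on $[0,b]$. So, for all $\xi$,
$$\psi_{n+1}(\xi)\ge\mathbb E_\xi\big[(1+\eta\mathbf 1_{\{\xi_0,\xi_b\in\mathcal K\}})\,\psi_n(\xi_b);\ Y\ge a'\text{ on }[0,b]\big].$$
Let $\nu$ be the number of $i<n$ for which both $\xi_{ib}$ and $\xi_{(i+1)b}$ lie in $\mathcal K$. Iteration yields
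$$\pi_a(nb)\ge\mathbb E\big[(1+\eta)^\nu;\ Y\ge a'\text{ on }[0,nb]\big].$$

On the event in this expectation, $\nu<n/2$ forces $Q\ge kn/4$. By (A.1), the latter has probability at most $\exp(n(K-\lambda e^b/4))$. If $b$ is fixed large enough, this is $o(\pi_{a'}(nb))$ as $n\to\infty$. Consequently
$$\vartheta(a)\le\vartheta(a')-\frac{\log(1+\eta)}{2b}.$$

*Continuity.* By Pitman and Yor [15], a squared Bessel process started at $0$ is the sum of a Poisson process of nonnegative excursions. The process $X$ arises from one of dimension $4$ by a deterministic change of time and scale. So $X$ is also such a sum, with an intensity invariant under time shifts.

Choose $\kappa>0$ and a set $\mathcal B$ of finite positive intensity, consisting of excursions supported in $[-1,0]$ with integral at least $\kappa$. Let $b>1$. For each $0\le i<n$, add one independent excursion, drawn from the normalised intensity on the shift of $\mathcal B$ by $ib$. This raises $Y$ throughout $[0,nb]$ by at least $\eta=\kappa e^{-2(b+1)}$.

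The new configuration has density $\prod_i\nu_i/\mathbb E\nu_i$ with respect to the old one, where $\nu_i$ is the number of points in the $i$-th shifted set. The $\nu_i$ are independent Poisson variables with a fixed mean. Hölder's inequality gives $\pi_a(nb)\le\pi_{a+\eta}(nb)^{1/p}K_p^n$ for every $p>1$. Therefore
$$\vartheta(a+\eta)\le p\big(\vartheta(a)+b^{-1}\log K_p\big),$$
where $\eta$ does not depend on $a$, and $K_p$ depends on neither $a$ nor $b$. Taking $p$ close to $1$ and then $b$ large shows that $\vartheta$ has no jumps. ∎
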